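# Optimal Core-Sets for Containment under Homothetics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandenberg and König showed that containment under homothetics in $\mathbb R^d$ admits $\varepsilon$-core-sets of size $\lceil d/(1+\varepsilon)\rceil+1$, and that the worst containers need that many points. We refine this to an exact formula in the dimension, the accuracy, the asymmetry of the container and its Banach–Mazur distance to the Euclidean ball. The formula is sharp for all values of the four parameters. It follows from a new inequality between core-radii, which contains those of Jung, Henk and Bohnenblust.

We also show that a class of containers closed under projections has either dimension-independent core-sets or no sublinear ones. Finally, we determine the optimal core-set size for $\ell_p$-balls, including the leading constant, and answer the question on core-radii left open by Brandenberg and König.

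## 1 Introduction

Covering a point set by a smallest copy of a given shape is a basic task in clustering, location and shape fitting. For Euclidean balls, the optimal radius is almost determined by a subset whose size depends only on the required accuracy [2]. We ask how the size of such a subset depends on the shape.

**Problem 1.1.** Given a compact set $P\subset\mathbb R^d$ and a *container* $C\subset\mathbb R^d$, that is, a compact convex set with interior points, find
$$R(P,C)=\min\{\rho\ge0:\ P\subset c+\rho C\text{ for some }c\in\mathbb R^d\}.$$

A subset $S\subset P$ is an *$\varepsilon$-core-set* if $R(P,C)\le(1+\varepsilon)R(S,C)$. Let $N(C,\varepsilon)$ be the least $n$ such that every $P$ has an $\varepsilon$-core-set of at most $n$ points.

The main theorem of Brandenberg and König [5, Theorem 1.2] is the bound
$$N(C,\varepsilon)\le\Big\lceil\frac d{1+\varepsilon}\Big\rceil+1,\tag{1}$$
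together with examples attaining it, even 0-symmetric ones. For the Euclidean ball $\mathbb B^d$ they obtain the optimal dimension-independent bound $\lceil1/(2\varepsilon+\varepsilon^2)\rceil+1$ (see also [12]).

Some information between these extremes comes from the no-dimensional Helly theorem of [1] and its extensions by Ivanov [9, 10]. Applied to translates of $C$, the theorem in [10] gives core-sets of size $O(D^2/\varepsilon^2)$ for symmetric containers at Banach–Mazur distance $D$ from the ball. For $\ell_p$-balls with $1<p<\infty$ it gives $O_p(\varepsilon^{-\max\{2,p\}})$, and these exponents are optimal in the Helly theorem for arbitrary convex sets [11]. Carmel, Guo, Jiang and Krauthgamer [7] proved a dimension-independent bound for $\ell_1$.

Let $s(C)=R(-C,C)$ be the Minkowski asymmetry of $C$. Let $D(C)$ be the least $D$ such that $C$ contains an ellipsoid $E$ and lies in a translate of $DE$. Both numbers lie in $[1,d]$. Our main result replaces (1) by the following formula.

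**Theorem 1.2** *(Optimal size of core-sets).* Let $d\in\mathbb N$, $s,D\ge1$ and $\varepsilon\ge0$, and put
$$\theta=\begin{cases}(1+\varepsilon)^2/D^2-1&\text{if }D^2\le1+\varepsilon,\\ \varepsilon^2/(D^2-1)&\text{if }D^2>1+\varepsilon.\end{cases}$$
The maximum of $N(C,\varepsilon)$ over all containers $C\subset\mathbb R^d$ with $s(C)\le s$ and $D(C)\le D$ equals $2$ if $1+\varepsilon\ge(1+s)\frac d{d+1}$. Otherwise it equals
$$\left\lceil\frac{d}{1+\max\{\varepsilon,\,(d+1)\theta\}}\right\rceil+1 .$$
A single pair $(P,C)$ is extremal for all $\varepsilon$.

The choice $s=D=d$ gives (1) and its sharpness. The choice $s=1$, $D=d$ shows that symmetric containers attain (1) for all $\varepsilon<\frac{d-1}{d+1}$, and $D=1$ gives the Euclidean bound. For $\varepsilon>0$, the denominator exceeds that in (1) precisely when $D^2<1+(d+1)\varepsilon$. In particular, if $D^2\ge1+\varepsilon$, then $\lceil(D^2-1)/\varepsilon^2\rceil+1$ points suffice in every dimension, with no symmetry assumption.

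The negative part of [5] also extends, from particular examples to a criterion. Call a non-empty class $\mathcal F$ of containers *projection closed* if it is closed under surjective affine maps $\mathbb R^d\to\mathbb R^n$, $n\ge1$. Let $N_{\mathcal F}(d,\varepsilon)$ be the maximum of $N(C,\varepsilon)$ over its members of dimension at most $d$.

**Theorem 1.3** *(Dimension independent or not sublinear).* Let $\mathcal F$ be projection closed.

1. Suppose $s(\cdot)$ is bounded on $\mathcal F$ and some cube $[0,1]^n$ is not a Hausdorff limit of members of $\mathcal F$. Then there are $c,r>0$ with $N_{\mathcal F}(d,\varepsilon)\le c\,\varepsilon^{-r}$ for all $d$ and all $0<\varepsilon<1$.
2. In every other case, $\limsup_{d\to\infty}N_{\mathcal F}(d,\varepsilon)/d>0$ for all $0<\varepsilon<1$.

For symmetric containers, part 1 follows from [10] and a theorem of Pisier. The new content is the non-symmetric case and the linear lower bound.

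Let $\mathbb B_p^d$ be the unit ball of $\ell_p^d$ and put $N_p(\varepsilon)=\sup_dN(\mathbb B^d_p,\varepsilon)$.

**Theorem 1.4** *(Core-sets for $\ell_p$-balls).* For all $\varepsilon>0$,
$$N_1(\varepsilon)=2\min\Big\{j\ge1:\ \tbinom{2j}{j}4^{-j}\le\tfrac{\varepsilon}{1+\varepsilon}\Big\},$$
which is asymptotic to $2/(\pi\varepsilon^2)$. As $\varepsilon\to0$,
$$N_p(\varepsilon)=\frac1{2(p-1)\varepsilon}+O_p(1)\quad(1<p\le2),\qquad N_p(\varepsilon)\sim\Big(\frac{\Gamma_q}{q\varepsilon}\Big)^{p-1}\quad(2<p<\infty),$$
where $q=p/(p-1)$ and $\Gamma_q=\max_{0\le t\le1}\big((1-t)^q-t^q+qt^{q-1}\big)$.

Section 2 collects the tools, and Section 3 proves Theorem 1.2. Section 4 treats uniformly convex containers, answers the closing question of [5], and proves Theorem 1.4. Section 5 gives the exact bound for zonoids and derives Theorem 1.3.

## 2 Geometric Foundations

### 2.1 Notation and Core-Radii

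We write $|\cdot|$ for the Euclidean norm and $h(a)=\max_{x\in C}a^Tx$ for the support function of $C$. The set $P$ always has at least two points. As in [5], the *$k$-th core-radius* is
$$R_k(P,C)=\max\{R(S,C):\ S\subset P,\ S\text{ has at most }k+1\text{ points}\}.$$
We drop $(P,C)$ when it is clear. Helly's theorem gives $R_k=R$ for $k\ge d$. Thus $N(C,\varepsilon)$ is the least $l+1$ such that $R\le(1+\varepsilon)R_l$ for all $P$.

Since $R(\{y_0,\dots,y_k\},C)$ is convex in $(y_0,\dots,y_k)$, replacing $P$ by its convex hull changes no core-radius. Ratios of core-radii are invariant under simultaneous affine transformations of $P$ and $C$, and under translations and dilatations of either set. We may therefore assume $0\in\operatorname{int}C$. When convenient, we choose the origin so that $-C\subset s(C)C$, which gives $h(-a)\le s(C)h(a)$.

We use three results of [5].

- **Theorem 2.3.** If $P\subset C$ is a convex body with $R(P,C)=1$, there are finitely many common supporting hyperplanes $\{x:a^Tx=1\}$ of $P$ and $C$ whose normals $a$ have $0$ in their convex hull.
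- **Theorem 3.3.** $R_k(P,C)$ is the maximum of $R(P,C+F)$ over all linear subspaces $F$ of dimension $d-k$.
- **Theorem 4.1.** $R_k/R_l\le k/l$ for $1\le l\le k\le d$.

### 2.2 Optimality Conditions

If $y_0,\dots,y_l\in P$ and $b_0+\dots+b_l=0$, then
$$\sum_i b_i^Ty_i\le R_l\sum_i h(b_i).\tag{2}$$
Indeed, all $y_i$ lie in some $c+R_lC$, and $c$ cancels in the sum.

**Lemma 2.1** *(Certificates).* Let $R_k(P,C)=1$. After a translation of $P$, there are points $x_0,\dots,x_k\in P\cap C$, not necessarily distinct, vectors $a_i$, and weights $\lambda_i>0$ such that
$$\sum_i\lambda_i=1,\qquad\sum_i\lambda_ia_i=0,\qquad a_i^Tx_i=h(a_i)=1 .$$

**Proof.** Choose $S$ attaining $R_k$, translate it into $C$, and apply [5, Theorem 2.3] to $\operatorname{conv}S$. Each of the resulting hyperplanes contains a point of $S$. Discard normals of weight zero, and replace normals assigned to the same point by their weighted mean. At most $k+1$ pairs $(x_i,a_i)$ remain. Repeating pairs and splitting their weights gives exactly $k+1$. $\square$

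The next lemma uses Maurey's empirical method, which [10] applies to Helly's theorem.

**Lemma 2.2** *(Sampling).* Let $R(P,C)=1$ and take a certificate with $k=d$. Let $(X_j,A_j)$, $j=0,\dots,l$, be independent, each equal to $(x_i,a_i)$ with probability $\lambda_i$. Then
$$\frac R{R_l}\le\mathbb E\,h\Big(A_0-\frac1l\sum_{j=1}^lA_j\Big).$$

**Proof.** The vectors $b_i=A_i-\frac1l\sum_{j\ne i}A_j$ sum to zero. Since $\mathbb EA_j=0$, we have $\mathbb E\,b_i^TX_i=1$. Take expectations in (2). $\square$

### 2.3 Reducing the Support

Independent sampling loses too much to give a sharp bound in a fixed dimension. Let $\Delta_k\subset\mathbb R^{k+1}$ be the simplex of probability vectors, and put
$$\gamma_{k,l}=\frac{l(k+1)}{k(l+1)}=\prod_{j=l+1}^k\Big(1-\frac1{j^2}\Big).$$

**Lemma 2.3** *(Sparse weights with prescribed moments).* Let $1\le l\le k$, $\gamma=\gamma_{k,l}$ and $\lambda\in\Delta_k$. There is a random vector $\mu\in\Delta_k$, taking finitely many values and having at most $l+1$ non-zero entries, such that
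$$\mathbb E\mu=\lambda,\qquad\mathbb E\,\mu\mu^T=\gamma\lambda\lambda^T+(1-\gamma)\operatorname{diag}(\lambda).\tag{3}$$

For uniform $\lambda$ this is sampling without replacement; compare the use of hypergeometric moments in [13]. Related rounding statements, which bound a Euclidean approximation error, appear in [16, Appendix G]. Here we need the whole second moment matrix, because it will be applied to an indefinite form.

**Proof.** The first identity follows from the second on multiplying by the all-ones vector. Carrying out two such randomizations in succession multiplies their constants $\gamma$. Hence it suffices to treat $l=k-1\ge1$, where $\gamma=1-1/k^2$ and $\mu$ must lie in the relative boundary $\partial\Delta_k$.

Suppose the assertion fails for some vector. Then the matrix in (3) can be strictly separated from the compact convex set $\operatorname{conv}\{\mu\mu^T:\mu\in\partial\Delta_k\}$. So there is a symmetric matrix $M$ such that the maximum over $\Delta_k$ of
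$$g(\lambda)=\gamma\lambda^TM\lambda+(1-\gamma)\sum_j\lambda_jM_{jj}$$
exceeds $\mu^TM\mu$ for every $\mu\in\partial\Delta_k$. Let $\lambda$ now denote a maximizer. Subtracting a multiple of the all-ones matrix, we may assume $g(\lambda)=0$. Then $\mu^TM\mu<0$ on $\partial\Delta_k$, and in particular $M_{jj}<0$ for all $j$.

Put $\eta=(1-\gamma)/\gamma=1/(k^2-1)$. Then
$$V:=\lambda^TM\lambda=-\eta\sum_j\lambda_jM_{jj}>0,$$
so $\lambda\notin\partial\Delta_k$. By the Lagrange condition, $2(M\lambda)_j+\eta M_{jj}$ does not depend on $j$. Averaging with the weights $\lambda_j$ shows that its value is $V$.

The vector $(\lambda-\lambda_je_j)/(1-\lambda_j)$ lies in $\partial\Delta_k$. Therefore
$$0>V-2\lambda_j(M\lambda)_j+\lambda_j^2M_{jj}=(1-\lambda_j)V+(\eta+\lambda_j)\lambda_jM_{jj}.$$
Divide by $\eta+\lambda_j$ and sum over $j$. Since $t\mapsto(1-t)/(\eta+t)$ is convex, we get
$$\frac V\eta>V\sum_{j=0}^k\frac{1-\lambda_j}{\eta+\lambda_j}\ge\frac{Vk}{\eta+\frac1{k+1}}=\frac V\eta ,$$
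a contradiction. $\square$

## 3 A Sharp Inequality between Core-Radii

For $D,H\ge1$ define
$$\Phi(D,H)=\begin{cases}DH&\text{if }D\le H,\\1+\sqrt{(D^2-1)(H^2-1)}&\text{if }D>H.\end{cases}$$
The Cauchy–Schwarz inequality gives $\Phi(D,H)\le DH$.

**Theorem 3.1** *(Core-radii, asymmetry and distance to the ball).* Let $1\le l\le k\le d$ and $H=\gamma_{k,l}^{-1/2}$. If $s(C)\le s$ and $D(C)\le D$, then
$$\frac{R_k(P,C)}{R_l(P,C)}\le J:=\min\Big\{\frac kl,\ \frac{(1+s)k}{k+1},\ \Phi(D,H)\Big\}.$$
For all $s,D\ge1$, equality holds for
$$P=\{a_0,\dots,a_k\},\qquad C=\{x\in D\mathbb B^d:\ -s\le a_i^Tx\le1\text{ for all }i\},$$
where the $a_i$ are unit vectors with $a_i^Ta_j=-1/k$ for $i\ne j$.

For $D=1$ this is Henk's inequality [8], which includes Jung's. The first term is [5, Theorem 4.1]. The second is Bohnenblust's inequality [4] in the asymmetric form of [5, 6]. The new assertions are the bound $\Phi(D,H)$ for $D>H$ and the sharpness of the minimum for all parameters.

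**Proof.** We may assume $l<k$. Write $\gamma=\gamma_{k,l}$.

*Upper bound.* Normalize $R_k=1$ and take a certificate from Lemma 2.1. Let $\mu$ be as in Lemma 2.3 and put $\bar a=\sum_i\mu_ia_i$. By (3),
$$\mathbb E\bar a=0,\qquad\mathbb E[\mu_i\bar a]=(1-\gamma)\lambda_ia_i .\tag{4}$$
The vectors $b_i=\mu_i(a_i-\bar a)$ sum to zero, and at most $l+1$ of them are non-zero. By (4), $\mathbb E\sum_ib_i^Tx_i=\gamma$. So (2) gives
$$\frac{R_k}{R_l}\le\frac1\gamma\,\mathbb E\sum_i\mu_i\,h(a_i-\bar a).\tag{5}$$

First take $l=1$, and choose the origin so that $-C\subset sC$. If $\mu$ is supported on $\{i,j\}$, the sum in (5) equals
$$\mu_i\mu_j\big(h(a_i-a_j)+h(a_j-a_i)\big)\le\frac{1+s}2 .$$
Hence $R_k/R_1\le(1+s)k/(k+1)$. Since $R_l\ge R_1$, this bound holds for every $l$.

For the third term, choose coordinates with $\mathbb B^d\subset C\subset z+D\mathbb B^d$. Then $|v|\le h(v)\le z^Tv+D|v|$ for all $v$, and in particular $|a_i|\le1$. Fix $\beta\in[0,1]$, and put $\alpha=\gamma(1-\beta)$ and $v_i=(1-\alpha)a_i-\bar a$. Sublinearity of $h$ gives
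$$h(a_i-\bar a)\le\alpha+z^Tv_i+D|v_i|.$$
By (4) we have $\mathbb E\sum_i\mu_iv_i=0$. Using also $|\bar a|^2=\sum_i\mu_ia_i^T\bar a$, we obtain
$$\mathbb E\sum_i\mu_i|v_i|^2=\big((1-\alpha)^2-2(1-\alpha)(1-\gamma)+1-\gamma\big)\sum_i\lambda_i|a_i|^2\le\gamma^2(\beta^2+H^2-1).$$
Now (5) and the Cauchy–Schwarz inequality yield
$$\frac{R_k}{R_l}\le1-\beta+D\sqrt{\beta^2+H^2-1}.$$
Take $\beta=1$ if $D\le H$, and $\beta=\sqrt{(H^2-1)/(D^2-1)}$ otherwise. In both cases the right-hand side is $\Phi(D,H)$.

*Sharpness.* The stated container satisfies $\mathbb B^d\subset C\subset D\mathbb B^d$ and $-C\subset sC$. Since $\sum_ia_i=0$, inequality (2) with $b_i=y_i=a_i$ gives $R_k\ge1$. It remains to cover any $l+1$ points $a_i$, $i\in I$, by a translate of $\rho C$, where $\rho=1/J$.

Let $m$ be the mean of these points. Then $a_i^Tm=|m|^2=1-\gamma$ for $i\in I$. Put
$$\rho'=\min\{\rho,\gamma\},\qquad u=\frac{\gamma-\rho'}{1-\gamma},\qquad c=(1+u)m .$$
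For $i\in I$ we have
$$a_j^T(a_i-c)=\begin{cases}\rho'&j=i,\\ \rho'-\frac{k+1}k&j\in I\setminus\{i\},\\ u/k&j\notin I,\end{cases}\qquad\quad|a_i-c|^2=\gamma+u^2(1-\gamma).$$
We must check that
$$\rho'+s\rho\ge\frac{k+1}k,\qquad u\le k\rho,\qquad|a_i-c|\le D\rho .$$

Suppose $\rho\ge\gamma$, so that $u=0$. The first condition follows from $2\gamma\ge(k+1)/k$, the second is trivial, and the third follows from $J\le DH$.

Suppose $\rho<\gamma$. The first two conditions are then equivalent to $J\le(1+s)k/(k+1)$ and $J\le k/l$. Moreover $\Phi(D,H)\ge J>H^2$, which forces $D>H$. Consequently
$$J^2|a_i-c|^2=\gamma J^2+\frac{(\gamma J-1)^2}{1-\gamma}=1+\frac{(J-1)^2}{H^2-1}\le D^2 .$$
Thus $R_l\le1/J$, and equality holds. $\square$

**Proof of Theorem 1.2.** Apply Theorem 3.1 with $k=d$. The extremal pair does not depend on $l$. So the required maximum is $l+1$ for the least $l\ge1$ with $J\le1+\varepsilon$.

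If $(1+s)d/(d+1)\le1+\varepsilon$, this is $l=1$. Otherwise we need $d/l\le1+\varepsilon$ or $\Phi(D,H)\le1+\varepsilon$. The function $\Phi(D,\cdot)$ is continuous and strictly increasing, with $\Phi(D,D)=D^2$. Hence the second alternative is equivalent to
$$H^2-1=\frac{d-l}{l(d+1)}\le\theta,\qquad\text{that is,}\qquad l\ge\frac d{1+(d+1)\theta}.\qquad\square$$

## 4 Dimension Independence for Special Container Classes

### 4.1 Uniformly Convex Containers

At the end of [5] it is asked whether some natural class of containers satisfies
$$\frac{R_k(P,C)}{R_l(P,C)}\le\frac{k(l+1)}{l(k+1)}\qquad\text{for all }P\text{ and all }1\le l\le k\le d.\tag{6}$$
For $\kappa\ge1$, call a 0-symmetric container *$\kappa$-round* if its norm satisfies
$$\|x+y\|^2+\|x-y\|^2\ge2\|x\|^2+\tfrac2\kappa\|y\|^2\qquad\text{for all }x,y.$$
This is the usual 2-uniform convexity, and it passes to central sections and to projections. For $1<p\le2$, the unit balls of $\ell_p^d$ and of the Schatten $p$-norms are $\frac1{p-1}$-round [3].

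If $C$ is $\kappa$-round, $x\in C$ and $a^Tx=h(a)=1$, then
$$h(a+b)^2\le1+2b^Tx+\kappa h(b)^2\qquad\text{for all }b.\tag{7}$$
To see this, note that $t\mapsto\|x+ty\|^2-t^2\|y\|^2/\kappa$ is convex and has right derivative at least $2a^Ty$ at $0$. Hence $\|x+y\|^2\ge1+2a^Ty+\|y\|^2/\kappa$. Inserting this into $h(a+b)^2=\max_y\big(2(a+b)^T(x+y)-\|x+y\|^2\big)$ gives (7).

**Theorem 4.1** *(A class satisfying (6)).* Every $2$-round container satisfies (6).

Corollary 4.3 will show that $2$ cannot be replaced by any larger number.

**Proof.** It suffices to prove $R_{k-1}\ge\gamma R_k$ for $k\ge2$, where $\gamma=1-1/k^2$. Suppose that $R_k=1$ and $R_{k-1}<\gamma$, and take a certificate.

Fix $j$ and put $t_j=\lambda_j/(1-\lambda_j)$. We have $t_j\le1$, because $\lambda_j=h(-\lambda_ja_j)\le1-\lambda_j$. The $k$ vectors
$$b_i=\frac{\lambda_i}{1-\lambda_j}(a_i+t_ja_j),\qquad i\ne j,$$
sum to zero. Put $w_j=\sum_{i\neq j}b_i^Tx_i$, so that $w_j\ge1-t_j\ge0$. By (2), the Cauchy–Schwarz inequality and (7),
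$$w_j\le R_{k-1}\sqrt{2w_j-1+2t_j^2}.$$

We claim that $w_j<\gamma(2kt_j-1)$. If $w_j=0$, then $t_j=1$ and the claim is clear. Otherwise $z=w_j/\gamma$ satisfies $z^2<2\gamma z-1+2t_j^2$. This gives
$$k^2t_j^2>z+\tfrac{k^2}2(z-1)^2\ge z+\tfrac14(z-1)^2=\tfrac14(z+1)^2,$$
which proves the claim.

Since $\sum_{j\ne i}\lambda_ja_j=-\lambda_ia_i$ and $\sum_{j\ne i}(1-\lambda_j)=k-1+\lambda_i$, we have
$$\sum_j(1-\lambda_j)^2w_j=\sum_i\lambda_i\sum_{j\ne i}\big((1-\lambda_j)a_i+\lambda_ja_j\big)^Tx_i=k-1 .$$
Combining this with the claim and applying Jensen's inequality to a concave quadratic, we obtain
$$k-1<\gamma\sum_j(1-\lambda_j)\big((2k+1)\lambda_j-1\big)\le\gamma\,\frac{k^2}{k+1}=k-1,$$
a contradiction. $\square$

### 4.2 The $\ell_p$-Balls

Let $J_p(l)$ be the supremum of $R(P,\mathbb B_p^d)/R_l(P,\mathbb B_p^d)$ over all $d$ and $P$.

**Theorem 4.2** *(Core-radii in $\ell_p$).*

1. $J_1(l)=\big(1-\binom{2j}j4^{-j}\big)^{-1}$, where $j=\lfloor(l+1)/2\rfloor$.
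2. For $1<p\le2$, $\quad1+\frac1{2(p-1)l}-O_p(l^{-2})\le J_p(l)\le\big(1+\frac1{(p-1)l}\big)^{1/2}$.
3. For $2<p<\infty$, $\quad1+\big(\frac{\Gamma_q}q-o(1)\big)l^{1-q}\le J_p(l)\le\big(1+\Gamma_ql^{1-q}\big)^{1/q}$.

**Proof.** Put $n=l+1$. For a real random variable $\xi$ with finitely many values, and independent copies $\xi_i$ of it, define
$$V(\xi)=\min_c\mathbb E|\xi-c|^p,\qquad W_n(\xi)=\mathbb E\min_c\frac1n\sum_{i=1}^n|\xi_i-c|^p .$$
All three lower bounds come from the inequality
$$J_p(l)^p\ge V(\xi)/W_n(\xi).\tag{8}$$

To prove (8), regard $P=\{\xi_1,\dots,\xi_m\}$ as a subset of $L_p$ over a finite probability space. This space is isometric to some $\ell_p^d$. For any $n$ of these variables, choose the minimizing $c$ as a symmetric function of them. It is then at distance $W_n^{1/p}$ from each of them, so $R_l^p\le W_n$. Since a maximum is at least an average, $R^p\ge W_m$. Finally, $W_m\to V$ by the law of large numbers.

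*Part 1.* Let $F$ be the distribution function of $\xi$. Then
$$V=\int\min\{F,1-F\}\,dt,\qquad W_n=\int f(F)\,dt,$$
where $f(y)=\frac1n\mathbb E\min\{B,n-B\}$ and $B$ is binomial with parameters $n,y$. As the Bernstein polynomial of a concave function, $f$ is concave. It also vanishes at $0$ and $1$. Hence $W_n\ge2f(\frac12)V$, with equality when $\xi$ is a random sign. The formula for the mean absolute value of a simple random walk gives $2f(\frac12)=1-\binom{2j}j4^{-j}$. Now (8) gives the lower bound.

For the upper bound, use the variables of Lemma 2.2. For every $c$ we have $\mathbb E\|X_0-c\|_1\ge\mathbb EA_0^T(X_0-c)=1$. So the values of $V$ at the coordinates of $X_0$ sum to at least $1$. Minimizing coordinatewise,
$$R_l\ge\mathbb E\min_c\frac1n\sum_{i=0}^l\|X_i-c\|_1\ge2f(\tfrac12).$$

*Part 2.* In Lemma 2.2, add the terms $-A_j/l$ one at a time and apply the homogeneous form of (7) with $\kappa=1/(p-1)$. The linear term has expectation zero, so each step increases $\mathbb Eh^2$ by at most $\kappa/l^2$. This proves the upper bound.

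For the lower bound let $\xi$ be a random sign, so that $V=1$, and let $y$ be the sample mean. Choose $c=y/(p-1)$ if $|y|\le(p-1)/2$, and $c=0$ otherwise. In both cases
$$\tfrac{1+y}2(1-c)^p+\tfrac{1-y}2(1+c)^p=1-\tfrac p{2(p-1)}y^2+O_p(y^4).$$
Since $\mathbb Ey^2=1/n$ and $\mathbb Ey^4\le3/n^2$, the lower bound follows from (8).

*Part 3.* Put $\varphi(x)=\operatorname{sgn}(x)|x|^{q-1}$. We use the pointwise inequality behind Pinelis's sharp von Bahr–Esseen bound [14]:
$$|x+y|^q\le|x|^q+q\varphi(x)y+\Gamma_q|y|^q .$$
To verify it, take $y=1$ and $x=-t$ by homogeneity. For $t\in[0,1]$ it is the definition of $\Gamma_q$. For other $t$, subadditivity of $v\mapsto v^{q-1}$ gives $q\int_0^1(\varphi(x+v)-\varphi(x))\,dv\le1\le\Gamma_q$. Summing over coordinates and proceeding as in part 2 proves the upper bound.

For the lower bound fix $t\in(0,1)$ and $\tau>0$. Put
$$u=t^{q-1},\qquad w=u+(1-t)^{q-1},\qquad L=n^{q-1},\qquad M=\sqrt L .$$
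For large $n$, let $\xi$ take the values $L$, $-M$, $u$ with probabilities $\tau/n$, $\eta$, $1-\eta-\tau/n$. Here $\eta$ is determined by
$$\eta\sqrt n=\tau+(1-\eta-\tau/n)\,t .$$
This equation says that $c=0$ is the minimizer in $V$. Thus $\eta M^{p-1}=\eta\sqrt n\to\tau+t$, and $V=\mathbb E|\xi|^p\sim\tau L$.

To bound $W_n$, choose $c=w$ if exactly one $\xi_i$ equals $L$, and $c=0$ otherwise. The probability of the former event tends to $\tau e^{-\tau}$. Conditionally on it, the expected gain over $c=0$ is
$$\frac{L^p-(L-w)^p}n+\frac{n-1}n\Big(\eta'\big(M^p-(M+w)^p\big)+(1-\eta')\big(u^p-(w-u)^p\big)\Big),$$
where $\eta'=\eta/(1-\tau/n)$. As $n\to\infty$, this tends to
$$G=pw(1-t-\tau)+u^p-(w-u)^p=(p-1)\big((1-t)^q-t^q+qt^{q-1}\big)-pw\tau .$$
By (8), $J_p(l)^p-1\ge(V-W_n)/V$, and so $\liminf n^{q-1}\big(J_p(l)^p-1\big)\ge e^{-\tau}G$. Let $\tau\to0$, take the supremum over $t$, and use $(p-1)/p=1/q$. $\square$

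**Proof of Theorem 1.4.** The number $N_p(\varepsilon)$ is the least $l+1$ with $J_p(l)\le1+\varepsilon$. The function $J_p$ is non-increasing, and by Theorem 4.2 it always exceeds $1$. Solving the estimates of that theorem for $l$ gives the assertions. $\square$

**Corollary 4.3** *(The threshold for (6)).* The balls $\mathbb B_p^d$ satisfy (6) in every dimension if and only if $\frac32\le p\le2$ or $p=\infty$. In particular, Theorem 4.1 fails for $\kappa$-round containers for every $\kappa>2$.

**Proof.** For $\frac32\le p\le2$ apply Theorem 4.1. For $p=\infty$ we have $R_1=R$. Conversely, (6) implies $J_p(l)\le1+1/l$. For all other $p$, this contradicts Theorem 4.2 when $l$ is large. $\square$

## 5 Classes without Sublinear Core-Sets

### 5.1 Zonoids

Cubes have 0-core-sets of two points, but their projections need linearly many. Recall that a *zonoid* is a limit of projections of cubes. Up to translation, its support function has the form $h(a)=\int|a^T\omega|\,d\nu(\omega)$ for a finite measure $\nu$ on the sphere.

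**Theorem 5.1** *(Core-radii for zonoids).* If $C$ is a zonoid and $1\le l\le k\le d$, then
$$\frac{R_k}{R_l}\le1+\frac{k-l}{k+1}.$$
For $k=d$, equality holds for a simplex and the permutahedron. Hence the optimal core-set size for $d$-dimensional zonoids is $\max\{2,\lceil(1-\varepsilon)(d+1)\rceil\}$.

**Proof.** Let $l<k$ and $R_k=1$, and take a certificate. Choose a uniformly random set $I\subset\{0,\dots,k\}$ of size $l+1$. It contains a given pair with probability $\pi_2=\frac{l(l+1)}{k(k+1)}$. The vectors
$$b_i=\lambda_i\sum_{j\in I}\lambda_j(a_i-a_j),\qquad i\in I,$$
sum to zero and satisfy $\mathbb E\sum_{i\in I}b_i^Tx_i=\pi_2$.

For $u\in\mathbb R^{k+1}$ with $\sum_iu_i=0$, we claim that
$$\mathbb E\sum_{i\in I}\Big|\sum_{j\in I}(\lambda_ju_i-\lambda_iu_j)\Big|\le\pi_2\sum_i|u_i|\Big(1+\frac{k-l}{k-1}(1-2\lambda_i)\Big).\tag{9}$$
Write $u$ as a non-negative combination of vectors $e_m-e_{m'}$ with $u_m>0>u_{m'}$. The left-hand side of (9) is sublinear, and the right-hand side is additive along this decomposition. So it suffices to treat $u=e_m-e_{m'}$.

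Put $\lambda(I)=\sum_{j\in I}\lambda_j$. The sum on the left equals $2\lambda(I)$ if $m,m'\in I$. It equals $2(\lambda(I)-\lambda_m)$ if only $m$ lies in $I$, and likewise for $m'$. It vanishes if neither does. Its expectation is therefore
$$2\pi_2(\lambda_m+\lambda_{m'})+2\pi_2\Big(2-\frac{l-1}{k-1}\Big)(1-\lambda_m-\lambda_{m'}),$$
which is the right-hand side of (9).

Apply (9) to $u_i=\lambda_ia_i^T\omega$ and integrate. Since $\int|u_i|\,d\nu=\lambda_i$ and $\sum_i\lambda_i^2\ge1/(k+1)$, we get
$$\mathbb E\sum_{i\in I}h(b_i)\le\pi_2\Big(1+\frac{k-l}{k+1}\Big).$$
The inequality now follows from (2).

For equality, work in the hyperplane $\{\sum_ix_i=0\}\subset\mathbb R^{d+1}$. Take the permutahedron $C=\sum_{i<j}[e_i-e_j,\,e_j-e_i]$ and the points $x_i=\sum_j(e_i-e_j)$. Inequality (2), with $b_i$ the projection of $e_i$ to the hyperplane, gives $R\ge1$.

Let $I$ have $l+1$ elements. For $i\in I$, the point
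$$y_i=x_i-\sum_{m\in I\setminus\{i\}}\ \sum_{j\notin I}(e_m-e_j)$$
lies in $C$, because it uses each segment at most once. Up to vectors independent of $i\in I$, we have $y_i=(2d-l+1)e_i$ and $x_i=(d+1)e_i$. Hence $R_l\le(d+1)/(2d-l+1)$. $\square$

### 5.2 Projection Closed Classes

We use the following theorem of Pisier [15]. Let $n\in\mathbb N$ and $\delta>0$. Suppose that in a normed space any $n$ vectors of norm at most $1$ admit signs with $\|\sum_i\pm u_i\|\le n-\delta$. Then there are $r,T<\infty$, depending only on $n$ and $\delta$, such that for independent random signs and every $l$,
$$\mathbb E\Big\|\sum_{j=1}^l\pm u_j\Big\|\le T\,l^{1-1/r}\max_j\|u_j\|.\tag{10}$$

**Proof of Theorem 1.3.** Suppose first that every cube is a limit of members of $\mathcal F$. Then so is every permutahedron, being an affine image of a cube. Core-radii depend continuously on the container. Theorem 5.1 therefore gives $N_{\mathcal F}(d,\varepsilon)\ge(1-\varepsilon)(d+1)$.

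Now suppose that $[0,1]^n$ is not such a limit. For $C\in\mathcal F$ consider the norm $\|u\|=h(u)+h(-u)$. We claim that these norms satisfy Pisier's hypothesis with a common $\delta>0$.

If not, then for every $\delta>0$ there are $C\in\mathcal F$ and vectors $u_1,\dots,u_n$ of norm at most $1$ whose signed sums all have norm greater than $n-\delta$. The image of $C$ under $x\mapsto(u_i^Tx)_{i=1}^n$ has a translate inside $[0,1]^n$. This translate has width greater than $n-\delta$ with respect to every sign vector. So it contains a point within $\ell_1$-distance $\delta$ of each vertex of the cube. For small $\delta$ it is full-dimensional and hence belongs to $\mathcal F$. Letting $\delta\to0$ contradicts the choice of $n$.

Choose the origin so that $-C\subset s(C)C$. The vectors of a certificate then satisfy $\|a_i\|\le1+s(C)$. Lemma 2.2, the inequality $h\le\|\cdot\|$, symmetrization and (10) give
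$$\frac{R(P,C)}{R_l(P,C)}\le1+\mathbb E\Big\|\frac1l\sum_{j=1}^lA_j\Big\|\le1+2T\,(1+s(C))\,l^{-1/r}\tag{11}$$
for all $C\in\mathcal F$. If the asymmetry is bounded on $\mathcal F$, this proves part 1.

It remains to treat unbounded asymmetry. Let $\sigma(l)\le l$ be the supremum of $s(C)$ over the members of $\mathcal F$ of dimension at most $l$. By [5, Theorem 3.3], $R_l(-C,C)$ is the asymmetry of a projection of $C$ of dimension at most $l$. Thus $R_l(-C,C)\le\sigma(l)$ for $C\in\mathcal F$. Taking $P=-C$ in (11) and letting $s(C)\to\infty$, we find
$$\sigma(l)\ge\frac{l^{1/r}}{2T}\qquad\text{for all }l.\tag{12}$$
The same choice of $P$ in the definition of a core-set gives $\sigma(d)\le(1+\varepsilon)\,\sigma(N_{\mathcal F}(d,\varepsilon))$.

Suppose that $N_{\mathcal F}(d,\varepsilon)=o(d)$, and fix an integer $K$ with $K^{1/r}>1+\varepsilon$. Then $\sigma(Kd)\le(1+\varepsilon)\sigma(d)$ for all $d\ge d_0$. Iterating gives $\sigma(K^jd_0)\le(1+\varepsilon)^j\sigma(d_0)$, which contradicts (12) for large $j$. $\square$

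**Remark.** Two points remain open. For $p\notin\{1,2,\infty\}$ we have determined $J_p(l)$ only asymptotically. For $1<p<2$ it is natural to ask whether a random sign gives equality in (8) for every $l$, as it does for $p=1$ and $p=2$. Also, for classes of unbounded asymmetry, we do not know whether the upper limit in Theorem 1.3 can be replaced by a lower limit.
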